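\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ad}{a^{\dagger}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\text{Tr}}

\title{Four-point function and scrambling in the IOP matrix model at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The IOP model couples the $U(N)$ charge of a matrix oscillator to that of a fundamental oscillator, and serves as a toy model for a probe of an AdS black hole. Its four-point function was previously computed in the planar limit, for a heavy fundamental. We solve the Heisenberg equations and obtain the thermal four-point function exactly, for any $N$ and any mass of the fundamental. We show that the squared commutator is at most a constant times $\sin^2(\lambda t/2N)$, for any number of flavors. For one flavor we prove a matching lower bound, so the scrambling time is linear in $N$. We also prove that in the IP model, with a heavy fundamental and any adjoint mass, the out-of-time-order four-point function grows at most quadratically.
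}

\begin{document}
\maketitle

\section{Introduction}

A black hole both absorbs a perturbation and scrambles it. In the dual gauge theory, the first property is seen in the decay of the two-point function. The second is seen in the exponential growth of the out-of-time-order four-point function, which reaches order one after a time of order $\log N$ \cite{LO,SS,MSS}. Solvable matrix models let one ask how these two properties are related.

The IP model \cite{IP} and the IOP model \cite{IOP} each describe a fundamental oscillator moving in a bath of adjoint oscillators. In both, the planar two-point function can decay. Michel, Polchinski, Rosenhaus and Suh \cite{MPRS} summed the planar diagrams for the four-point function of the IOP model, taking the mass $M$ of the fundamental to be much larger than the temperature $T$. A saddle point analysis of the result showed no exponential growth. They reached the same conclusion for the IP model with a massless adjoint. Iizuka and Nishida \cite{IN} later evaluated the IP ladder diagrams numerically for a massive adjoint, and saw no exponential growth for the parameters they studied.

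These results concern the first order in $1/N$, and so do not determine when the models scramble. They also leave open whether a finite $M$, or several flavors of fundamentals, would make the IOP model chaotic. Both possibilities were raised in \cite{MPRS}, along with the suggestion of computing the four-point function by a sum over Young tableaux. Such sums have been used for two-point functions in \cite{IOP,GS}, but we are not aware of a previous calculation of the four-point function at finite $N$ or finite $M$.

In this paper we compute the four-point function of the IOP model without expanding in $1/N$ or in $e^{-M/T}$, and use it to find the scrambling time.

In Sec.~\ref{sec:setup} we define the models and the correlators. In Sec.~\ref{sec:IP} we treat the IP model with a heavy fundamental, and prove the polynomial bound (\ref{IPbound}) for every $N$, temperature and adjoint mass.

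In Sec.~\ref{sec:evol} we solve the Heisenberg equations of the IOP model with any number of flavors. In Sec.~\ref{sec:bound} we deduce the bound (\ref{upper}), which excludes exponential growth. In Secs.~\ref{sec:2pt} and \ref{sec:4pt} we compute the two-point and four-point functions for one flavor. The exact four-point function is (\ref{Gn}, \ref{Gc}); for a heavy fundamental it reduces to a double sum of Meixner polynomials. In Sec.~\ref{sec:scr} we take the large $N$ limit uniformly in time.

We find that the one-flavor IOP model scrambles in a time of order $N/\lambda$, where $\lambda$ is the 't Hooft coupling, for every $M>0$ and $T>0$. Adding flavors cannot make it parametrically faster. Some remaining questions are listed in Sec.~\ref{sec:Dis}.

\section{Oscillator models and chaos} \label{sec:setup}

\subsection{The models}

Both models contain an adjoint oscillator, with $[A_{ij},A^\dagger_{pq}]=\delta_{iq}\delta_{jp}$, and a fundamental oscillator $a_i$. The IP Hamiltonian is,\footnote{The IP model also has a stabilizing term. As in \cite{IN}, we take it to vanish on states with at most two fundamentals, which are the only ones that we use.}
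\be \label{HIP}
H_{IP}=m\,\Tr(A^\dagger A)+M\ad a+g\,\ad_i X_{ij}a_j~,\qquad X=\frac{A+A^\dagger}{\sqrt{2m}}~,\qquad \lambda=g^2N~.
\ee
In the IOP model we allow $N_f$ flavors $\alpha$,
\be \label{HIOP}
H_{IOP}=m\,\Tr(A^\dagger A)+M\ad_{i\alpha}a_{i\alpha}+h\,\ad_{i\alpha}Q_{ij}a_{j\alpha}~,\qquad Q_{ij}=A^\dagger_{ip}A_{pj}~,\qquad \lambda=hN~.
\ee
The model of \cite{IOP,MPRS} has $N_f=1$. We take $m,M,h>0$, so that the interaction in (\ref{HIOP}) is a nonnegative operator. No singlet constraint is imposed.

We write $I=(i,\alpha)$, and let $n=\ad_Ia_I$ be the conserved number of fundamentals. We also define,
\be
\cN=NN_f~,\qquad y=e^{-m/T}~,\qquad b=e^{-M/T}~,\qquad \tau=ht=\frac{\lambda t}{N}~.
\ee
By a heavy fundamental we mean the limit $b\to0$, in which the thermal state has $n=0$.

\subsection{Chaos}

The out-of-time-order four-point function and the squared commutator, averaged over indices, are
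\be \label{FC}
F(t)=\frac1{\cN^2}\sum_{I,L}\langle a_L(t)\,a_I(0)\,\ad_L(t)\,\ad_I(0)\rangle~,\qquad
C(t)=\frac1{\cN^2}\sum_{I,L}\big\langle \big|[\ad_L(t),\ad_I(0)]\big|^2\big\rangle~,
\ee
where $|O|^2=O^\dagger O$ and the expectation value is thermal. Since $a_I\ad_I=n+\cN$ is conserved,
\be \label{FCrel}
F(0)=\frac{\langle (n+\cN)(n+\cN+1)\rangle}{\cN^2}~,\quad C(t)=2F(0)-2\,\text{Re}\,F(t)~,\quad |F(t)-F(0)|^2\le F(0)\,C(t)~.
\ee
The last relation is the Cauchy-Schwarz inequality. We define $C_{--}$ and $C_{-+}$ in the same way as $C$, using the commutators $[a_L(t),a_I(0)]$ and $[a_L(t),\ad_I(0)]$.

The planar four-point function is the large $N$ limit of $N(F(t)-F(0))$ at fixed $t$. In a chaotic model it grows exponentially. We define the scrambling time $t_*$ as the first time at which $C(t)$ reaches a small value that is independent of $N$.

\section{IP model} \label{sec:IP}

We begin with the IP model with a heavy fundamental, where a short argument suffices. In the interaction picture, one fundamental evolves with the unitary operator,
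\be
U(t)=\text{T}\exp\Big(-ig\int_0^t ds\,X(s)\Big)~,
\ee
which acts on $\mathbb{C}^N$ times the adjoint Hilbert space. For two fundamentals we need two copies of $\mathbb{C}^N$. A subscript $1$ or $2$ indicates the copy on which a matrix acts, and $P$ exchanges the copies. Two fundamentals evolve with the operator $U_{12}$ generated by $X_1+X_2$.

If $\psi$ is any state with no fundamentals, then
\be \label{IPcomm}
[\ad_j(t),\ad_i(0)]\,\psi=e^{iMt}\,\frac{1+P}{\sqrt2}\,\big(U_{12}^\dagger U_1-U_2^\dagger\big)\,|i\rangle|j\rangle\,\psi~.
\ee
For normalized $\psi$, the norm of this vector is at most $\sqrt2\,\|U_1U_2-U_{12}\|$. Although $X$ is unbounded, the commutator that obstructs factorization is bounded,
\be
[X_1(s),X_2(t)]=-iP\,\frac{\sin m(s-t)}{m}~.
\ee
Differentiating $U_1(s)^\dagger X_2(t)U_1(s)$ with respect to $s$, and integrating from $0$ to $t$, we get $\|[X_2(t),U_1(t)]\|\le g|t|/m$. In addition,
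\be
\frac{d}{dt}\big(U_{12}^\dagger U_1U_2\big)=ig\,U_{12}^\dagger\,[X_2(t),U_1]\,U_2~,
\ee
so that $\|U_1U_2-U_{12}\|\le g^2t^2/2m$. Using (\ref{FCrel}) with $F(0)=1+1/N\le2$, we find
\be \label{IPbound}
C(t)\le\frac{\lambda^2t^4}{2m^2N^2}~,\qquad N\,|F(t)-F(0)|\le\frac{\lambda t^2}{m}~.
\ee
This holds for every $N$ and every temperature. The planar four-point function therefore grows at most quadratically, and $t_*$ is at least of order $\sqrt{mN/\lambda}$.

Orderings in which $a$ and $\ad$ alternate involve one fundamental at a time, and cannot grow either. For instance, $\sum_{ij}\langle a_i\ad_ja_j\ad_i\rangle$, at any four real times, is the trace of a product of unitary operators on $\mathbb{C}^N$ times the adjoint Hilbert space, averaged over the adjoint state. It is at most $N$ in absolute value.

\section{IOP model}

The IOP interaction is a combination of quadratic Casimirs \cite{IOP}. We will use this to solve for the operators themselves. The number of flavors is arbitrary in Secs.~\ref{sec:evol} and \ref{sec:bound}, and is one thereafter.

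\subsection{Time evolution} \label{sec:evol}

It was observed heuristically in \cite{MPRS} that a heavy fundamental is simply rotated by the Hermitian matrix $Q$. The matrix $Q$ is not conserved, but the total color and flavor charges are,
\be
J_{ij}=Q_{ij}-\ad_{j\alpha}a_{i\alpha}~,\qquad f_{\alpha\beta}=\ad_{i\alpha}a_{i\beta}~.
\ee
The $J_{ij}$ obey $[J_{ij},J_{pq}]=\delta_{jp}J_{iq}-\delta_{iq}J_{pj}$, and commute with the $f_{\alpha\beta}$. Eliminating $Q$ from the equation of motion gives,
\be
[H,\ad_{j\alpha}]=M\ad_{j\alpha}+hQ_{ij}\ad_{i\alpha}=\big(M+hN-hN_f\big)\ad_{j\alpha}+hJ_{ij}\ad_{i\alpha}+hf_{\alpha\beta}\ad_{j\beta}~.
\ee
This is a linear equation with conserved coefficients. Regarding $\ad$ as a column vector, its solution is
\be \label{sol}
\ad(t)=e^{it(M+hY+h\Phi)}\,\ad(0)~,\qquad Y_{ji}=J_{ij}+N\delta_{ij}~,\qquad \Phi_{\alpha\beta}=f_{\alpha\beta}-N_f\delta_{\alpha\beta}~.
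\ee
The operators $Y$ and $\Phi$ are Hermitian and commute with each other.

Matrices of generators, such as $Y$, were diagonalized by Perelomov and Popov \cite{PP}. Let $V_S$ be the representation with highest weight $S$, and let $e_k$ be the $k$th unit vector. On $\mathbb{C}^N\otimes V_S$, the operator $Y-N$ is half a difference of quadratic Casimirs. The Casimir of $V_S$ is $\sum_kS_k(S_k+N+1-2k)$, so
\be \label{Yeig}
Y=S_k+1+N-k\qquad\text{on the summand } V_{S+e_k}~.
\ee
In particular, the eigenvalues of $Y$ are integers.

Now take two copies of the index space, with columns $\ad_1$ and $\ad_2$. Let $P$ exchange the two color indices, and $P_f$ the two flavor indices. The relations $[J_{ij},\ad_{p\gamma}]=-\delta_{ip}\ad_{j\gamma}$ and $[f_{\alpha\beta},\ad_{p\gamma}]=\delta_{\beta\gamma}\ad_{p\alpha}$ become,
\be \label{exch}
\ad_2\,Y_1=(Y_1+P)\,\ad_2~,\qquad \ad_2\,\Phi_1=(\Phi_1-P_f)\,\ad_2~.
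\ee
It is therefore natural to define,
\be
x_1=Y_1+P~,\qquad x_2=Y_2~,\qquad d=x_1-x_2~.
\ee
The operator $x_1$ is the matrix $Y$ built from the generators $J_{ij}+|i\rangle\langle j|_2$. It thus has integer eigenvalues, and it commutes with $Y_2$, which is invariant under these generators. Since $PY_1P=Y_2$, we also have
\be \label{Hecke}
[P,x_1+x_2]=0~,\qquad Pd+dP=2~.
\ee
These are the relations of the degenerate affine Hecke algebra, in its standard action on a tensor product \cite{AS}. They imply that the eigenvalues of $d$ are nonzero integers, and that $d^2$ commutes with $P$. Splitting a function $\phi$ into its even and odd parts then gives,
\be \label{Pf}
P\,\phi(d)=\phi(-d)\,P+\frac{\phi(d)-\phi(-d)}{d}~.
\ee

\subsection{Bound on the commutator} \label{sec:bound}

Combining (\ref{sol}) and (\ref{exch}),
\be \label{comm}
[\ad_2(0),\ad_1(t)]=e^{iMt}\Big(e^{i\tau(Y_1+P)}e^{i\tau(\Phi_1-P_f)}-e^{i\tau Y_1}e^{i\tau\Phi_1}\Big)\,\ad_1\ad_2~.
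\ee
Writing $Y_1=Px_2P$ and applying (\ref{Pf}) to $e^{-i\tau d/2}$, we find
\be \label{diff}
e^{i\tau(Y_1+P)}-e^{i\tau Y_1}=2i\,e^{i\tau(x_1+x_2)/2}\;\frac{\sin(\tau d/2)}{d}\;P~.
\ee
Since $d$ is an integer, the norm of (\ref{diff}) is at most $2|\sin(\tau/2)|$. The same is true of the flavor factor, because $-\Phi$ is the matrix $Y$ for the $U(N_f)$ generators $J_{\beta\alpha}=-f_{\alpha\beta}$. The bracket in (\ref{comm}) therefore has norm at most $4|\sin(\tau/2)|$. This gives the operator inequality,
\be \label{opineq}
\sum_{I,L}\big|[\ad_L(t),\ad_I(0)]\big|^2\le16\sin^2(\tau/2)\,(n+\cN)(n+\cN+1)~.
\ee

It remains to bound the thermal distribution of $n$. Let $Z_n$ be the partition function at fixed $n$, and let $\psi$ be a normalized eigenstate with energy $E$ and $n$ fundamentals. The interaction is nonnegative, so $\sum_I\langle a_I\psi|H|a_I\psi\rangle\le n(E-M)$. By Jensen's inequality,
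\be
\sum_I\langle a_I\psi|e^{-H/T}|a_I\psi\rangle\ge n\,e^{-(E-M)/T}~.
\ee
Summing over $\psi$ gives $nZ_n\le b\,(n-1+\cN)Z_{n-1}$, which is an equality in the free theory. The ratio of $Z_n$ to its free value is thus nonincreasing in $n$. Hence an increasing function of $n$ has at most its free expectation value, and
\be \label{nbound}
\langle n\rangle\le\frac{b\,\cN}{1-b}~,\qquad F(0)\le\frac{1+1/\cN}{(1-b)^2}\le\frac{2}{(1-b)^2}~.
\ee

Thus, for all $N$, $N_f$, masses, temperatures and times,
\be \label{upper}
C(t)\le\frac{32}{(1-b)^2}\,\sin^2\frac{\lambda t}{2N}~,\qquad N\,|F(t)-F(0)|\le\frac{4\lambda|t|}{(1-b)^2}~.
\ee
In Appendix~\ref{app:other} we show that $C_{--}$ obeys the same bound as $C$, and that
\be \label{mixed}
C_{-+}(t)\le\frac1{\cN}+\frac{8\lambda|t|}{(1-b)^2N}~.
\ee
None of the three commutators grows exponentially, and none reaches order one before a time of order $N/\lambda$. This includes the limit $N_f\sim N$, in which loops of fundamentals are not suppressed.

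\subsection{Two-point function} \label{sec:2pt}

We now set $N_f=1$. The adjoint Hilbert space contains one copy of $V_R\otimes V_R$ for each Young diagram $R$ with at most $N$ rows, with $Q$ acting on the first factor \cite{IOP}. The states of $n$ fundamentals form the $n$th symmetric power of the conjugate representation. By the Pieri rule, its product with $V_R$ contains, once each, those $V_{R'}$ for which $R'$ interlaces $R$ and $|R|-|R'|=n$.

In terms of $\ell_k=R_k+N-k$ and $r_k=R'_k+N-k$, the Hilbert space is therefore a sum of sectors $\sigma=(\ell,r)$, labeled by integers with
\be
\ell_1\ge r_1>\ell_2\ge r_2>\dots>\ell_N\ge r_N~,\qquad \ell_N\ge0~,\qquad n=\sum_k(\ell_k-r_k)~.
\ee
Each sector is an irreducible representation of $U(N)\times U(N)$. An operator that is invariant under this group, and preserves a sector, acts on it as a number.

The operator $\ad$ takes $\sigma$ to the sectors $\sigma+k$, in which $r_k$ is lowered by one. Similarly, $a$ takes it to the sectors $\sigma-k$. For $\psi$ in $\sigma$, the column $\ad\psi$ transforms in $V_{R'}$. By (\ref{Yeig}), its component in $\sigma+k$ has $Y=r_k$ and $\Phi=n$. The energy gained is therefore,
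\be
\omega_k(\sigma)=M+h(r_k+n)~.
\ee
Up to constants, the energy and dimension of a sector are then
\be \label{ED}
E_\sigma=m\sum_k\ell_k+Mn+\frac h2\Big(n^2+\sum_k(\ell_k^2-r_k^2)\Big)~,\qquad D_\sigma\propto\Delta(\ell)\,\Delta(r)~,
\ee
where $\Delta(\ell)=\prod_{k<l}(\ell_k-\ell_l)$. For a function of $\sigma$, the brackets $\langle\,\cdot\,\rangle$ denote the average with weight $D_\sigma e^{-E_\sigma/T}$.

For normalized $\psi$, let $u_k(\sigma)$ be the squared norm of the component of $\ad\psi$ in $\sigma+k$. Let $v_k(\sigma)$ be the squared norm of the component of $a\psi$ in $\sigma-k$. These weights are the residues of,
\begin{align}
\Lambda_\sigma(z)&\equiv1-\sum_k\frac{u_k}{z-r_k}=\prod_{q=1}^N\frac{z-\ell_q-1}{z-r_q}~, \label{Lam}\\
\tilde\Lambda_\sigma(z)&\equiv1-\sum_k\frac{v_k}{z-r_k-1}=\prod_{q=1}^N\frac{z-\ell_q-1}{z-r_q-1}~. \label{Lamt}
\end{align}
Product formulas of this kind are familiar for reduced matrix elements of $U(N)$ \cite{Gould}; we derive these in Appendix~\ref{app:weights}. The two-point function is,
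\be
\sum_i\langle a_i(t)\ad_i(0)\rangle=\Big\langle\sum_ku_k\,e^{-i\omega_kt}\Big\rangle~.
\ee

For a heavy fundamental we have $r=\ell$, and we drop the constant $M$ from the frequencies. The moments of the measure $N^{-1}\sum_ku_k\,\delta(\omega-h\ell_k)$ are then the Casimirs $N^{-1}\Tr(hQ)^p$. By Wick's theorem, expectation values of their products are polynomials in $1/N^2$, and factorize at leading order. The measure therefore converges in probability to the planar spectral density of \cite{IOP},
\be \label{rho}
\rho(\omega)=(1-y)\,\delta(\omega)+\frac{(1-y)\sqrt{(\omega_+-\omega)(\omega-\omega_-)}}{2\pi\lambda\,\omega}~,\qquad \omega_\pm=\lambda\,\frac{(1\pm\sqrt y)^2}{1-y}~,
\ee
where the second term is supported on $[\omega_-,\omega_+]$. We write $G(t)=\int d\omega\,\rho(\omega)e^{-i\omega t}$.

\subsection{Four-point function} \label{sec:4pt}

\subsubsection*{Arbitrary fundamental mass}

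Let $\psi$ be a normalized state in $\sigma$, and consider $\Psi(t_1,t_2)=\ad_2(t_2)\,\ad_1(t_1)\,\psi$. Decomposing according to the path $\sigma\to\sigma+k\to\sigma+k+l$,
\be \label{Psi}
\Psi(t_1,t_2)=\sum_{k,l}e^{i\omega t_1+i\omega't_2}\,\Psi_{kl}~,\qquad \omega=\omega_k(\sigma)~,\quad \omega'=\omega_l(\sigma+k)~.
\ee
By (\ref{exch}), the vector $\Psi_{kl}$ has $x_1=r_k$ and $x_2=r_l-\delta_{kl}$. Hence
\be
d=r_k-r_l+\delta_{kl}~,\qquad \omega-\omega'=h(d-1)~.
\ee
Different paths have different eigenvalues, so the $\Psi_{kl}$ are orthogonal. Their squared norms are,
\be \label{W}
W_{kl}=u_k(\sigma)\,u_l(\sigma+k)~,
\ee
with $W_{kl}=0$ if $u_k=0$. From (\ref{Lam}),
\be \label{shift}
\Lambda_{\sigma+k}(z)=\Lambda_\sigma(z)\Big(1-\frac1{z-r_k+1}\Big)~.
\ee
In particular, $W_{kl}=u_k(\sigma)u_l(\sigma)\,d/(d-1)$ when $d\ne1$.

There are two ways to contract the indices of $\langle aa\ad\ad\rangle$. The nested contraction is the overlap of $\Psi(t_4,t_3)$ with $\Psi(t_1,t_2)$, while the crossed contraction has an insertion of $P$. Bose symmetry gives $P\Psi(0,0)=\Psi(0,0)$. Moreover, the phase in (\ref{Psi}) is $e^{-ihd\,t_{21}/2}$ times a function of $x_1+x_2$, where $t_{21}=t_2-t_1$. Applying (\ref{Pf}), we get
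\be
P\,\Psi(t_1,t_2)=\Big[\frac1d+\Big(1-\frac1d\Big)e^{ihd\,t_{21}}\Big]\Psi(t_1,t_2)~.
\ee

Thus, the four-point function of the IOP model, for any $N$, $M$, $m$ and $T$, is
\begin{align}
G_{\rm n}&\equiv\sum_{ij}\langle a_i(t_4)a_j(t_3)\ad_j(t_2)\ad_i(t_1)\rangle=\Big\langle\sum_{k,l}W_{kl}\,e^{-i\omega t_{41}-i\omega't_{32}}\Big\rangle~, \label{Gn}\\
G_{\rm c}&\equiv\sum_{ij}\langle a_j(t_4)a_i(t_3)\ad_j(t_2)\ad_i(t_1)\rangle \nonumber\\
&=\Big\langle\sum_{k,l}W_{kl}\,e^{-i\omega t_{41}-i\omega't_{32}}\Big[\frac1d+\Big(1-\frac1d\Big)e^{ihd\,t_{21}}\Big]\Big\rangle~, \label{Gc}
\end{align}
where $W_{kl}$ is given by (\ref{W}) and (\ref{Lam}), and the average is over the sectors (\ref{ED}). For $N\ge2$, invariance under $U(N)$ fixes the individual components,
\be \label{comp}
\langle a_{i_4}a_{i_3}\ad_{i_2}\ad_{i_1}\rangle=\frac{(NG_{\rm n}-G_{\rm c})\,\delta_{i_4i_1}\delta_{i_3i_2}+(NG_{\rm c}-G_{\rm n})\,\delta_{i_4i_2}\delta_{i_3i_1}}{N(N^2-1)}~.
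\ee
Cyclic permutations of this ordering follow from the KMS condition.\footnote{The only other orderings are those in which $a$ and $\ad$ alternate. There, each contraction contains an adjacent singlet pair, which is a number in each sector. The correlator is then an average of products of the weights (\ref{Lam}, \ref{Lamt}), times the corresponding phases.}

The out-of-time-order function is $G_{\rm c}/N^2$ at $t_1=t_3=0$ and $t_2=t_4=t$. It can be simplified by taking the expectation value of (\ref{Pf}) in $\Psi(0,0)$. This shows that, in a sum weighted by $W_{kl}$, an odd function $\phi(d)$ may be replaced by $\phi(d)/d$. The result is,
\be \label{Fexact}
F(t)=\frac{e^{i\tau}}{N^2}\,\Big\langle\sum_{k,l}W_{kl}\Big[1-\frac{1-\cos\tau d}{d^2}-i\,\frac{\sin\tau d}{d}\Big]\Big\rangle~.
\ee
Using (\ref{FCrel}), the squared commutator is
\be \label{Cexact}
C(t)=\frac{4\sin^2(\tau/2)}{N^2}\,\Big\langle\sum_{k,l}W_{kl}\,\gamma_d(\tau)\Big\rangle~,
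\ee
where,
\be \label{gam}
\gamma_d(\tau)=1-2\eta\cos\frac\tau2\cos\frac{\tau d}2+\eta^2\cos\tau~,\qquad \eta=\frac{\sin(\tau d/2)}{d\,\sin(\tau/2)}~.
\ee
The bracket in (\ref{Fexact}) has squared modulus $1-4(d^{-2}-d^{-4})\sin^4(\tau d/2)\le1$, and $|\eta|\le1$. It follows that $0\le\gamma_d\le4$. Note also that $\gamma_{\pm1}=0$, and that $C(t)$ is even and has period $2\pi N/\lambda$.

\subsubsection*{Heavy fundamental}

For a heavy fundamental, the sum over sectors can be carried out. The weight (\ref{ED}) becomes $\Delta(\ell)^2\,y^{\sum_k\ell_k}$, which is the Meixner ensemble \cite{Joh}. From (\ref{Lam}) we have $u_k=\Delta(\ell-e_k)/\Delta(\ell)$, and for any function $\phi$,
\be \label{WDelta}
\sum_{k,l}W_{kl}\,\phi(x_1,x_2)=\sum_{k,l}\Big(1+\frac1d\Big)\frac{\Delta(\ell-e_k-e_l)}{\Delta(\ell)}\,\phi(\ell_k,\ell_l-\delta_{kl})~.
\ee
If $u_k\neq0$, this holds term by term, by (\ref{shift}). If $u_k=0$, then $\ell_{k+1}=\ell_k-1$. The only nonzero terms on the right are then $l=k$ and $l=k+1$, and they cancel.

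The orthonormal polynomials for the weight $y^x$ on $x=0,1,\ldots$, and their kernel, are
\be
\varphi_s(x)=\sqrt{(1-y)y^s}\;{}_2F_1\big(-s,-x;1;1-1/y\big)~,\qquad K(x,x')=\sum_{s=0}^{N-1}\varphi_s(x)\varphi_s(x')~.
\ee
We write each $\Delta$ as a Slater determinant of the $\varphi_s$. The terms in (\ref{WDelta}) with $k\ne l$ are then a two-body operator, and those with $k=l$ are a one-body operator. Summing over the other $\ell_q$ by orthogonality gives,
\begin{multline} \label{Meix}
\Big\langle\sum_{k,l}W_{kl}\,\phi(x_1,x_2)\Big\rangle=2\sum_{x\ge0}y^xK(x,x-2)\,\phi(x,x-1)\\
+\sum_{\substack{x,x'\ge0\\x\ne x'}}\Big(1+\frac1{x-x'}\Big)y^{x+x'}\Big[K(x,x-1)K(x',x'-1)-K(x,x'-1)K(x',x-1)\Big]\phi(x,x')~.
\end{multline}
With $\omega=hx_1$ and $\omega'=h(x_2+1)$, this turns (\ref{Gn}, \ref{Gc}) into explicit double sums, valid at any $N$.

One term will be needed later. Since $\varphi_s(0)\varphi_s(-2)=(1-y)\big(1+s(1-y)\big)$, the weight at $(x_1,x_2)=(0,-1)$, where $d=1$, is
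\be \label{atom}
2K(0,-2)=2(1-y)N+(1-y)^2N(N-1)\ge(1-y)^2N^2~.
\ee

\subsubsection*{Planar limit}

We keep the fundamental heavy, and make contact with \cite{MPRS}. Let $\phi$ be an entire function, and suppose $u_k\ne0$. Integrating (\ref{shift}) against $\phi(z+1)$ around a large circle gives,
\be \label{sumrule}
\sum_lu_l(\sigma+k)\,\phi(x_2+1)=\sum_lu_l\,\phi(r_l+1)+\phi(r_k)-\sum_lu_l\,\frac{\phi(r_l+1)-\phi(r_k)}{r_l+1-r_k}~.
\ee
Take $\phi(x)=e^{-ihxt_{32}}$. The first sum on the right is of order $N$, while the last two terms are bounded by $1+\lambda|t_{32}|$. It follows that, with weights $W_{kl}/N^2$, the thermal distribution of $(\omega,\omega')$ converges weakly to $\rho(\omega)\rho(\omega')$.

The same identity gives the $1/N$ correction, order by order in the times. The coefficient of $\delta_{i_4i_1}\delta_{i_3i_2}$ in (\ref{comp}) is $G(t_{41})G(t_{32})+G_4+O(1/N^2)$, with
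\begin{multline} \label{planar}
NG_4=G(t_{41}+t_{32})-G(t_{31})G(t_{42})\\
+i\lambda\int_0^{t_{32}}ds\,\Big[G(t_{41}+s)G(t_{32}-s)-G(t_{41})G(t_{32})\Big]~.
\end{multline}
For $t_4>t_3>t_2>t_1$, this is the quantity computed in frequency space in \cite{MPRS}.\footnote{The first line of (\ref{planar}) is the Fourier transform of the term in \cite{MPRS} proportional to $\delta(\omega_1-\omega_3)$. The second line begins with $-i\lambda^3y\,t_{32}^2(3t_{41}-t_{32})/6(1-y)^2$, which agrees with the leading order of their remaining term.}

For the out-of-time-order function, we expand (\ref{Fexact}) in $h$ at fixed $hd$. The summand is $1+ih\big(t-\sin(hdt)/hd\big)+O(h^2t^2)$, uniformly in $d$, and so
\be \label{linear}
\lim_{N\to\infty}N\big(F(t)-F(0)\big)=i\lambda\int_0^tds\,\big(1-|G(s)|^2\big)~.
\ee
At late times $G(s)\to1-y$, and (\ref{linear}) behaves as $i\,y(2-y)\lambda t$. The planar four-point function does grow, but linearly, which is the power allowed by (\ref{upper}).

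\subsection{Scrambling} \label{sec:scr}

The planar expansion breaks down when $t$ is of order $N/\lambda$, but (\ref{Cexact}) remains valid. At large $|d|$, the function $\gamma_d(\tau)$ approaches $\gamma(\tau d)$, where
\be
\gamma(\theta)=\Big|1-\frac{e^{i\theta}-1}{i\theta}\Big|^2~.
\ee
We therefore define,
\be \label{Gamma}
\Gamma(t)=\int d\omega\,d\omega'\,\rho(\omega)\rho(\omega')\,\gamma\big((\omega-\omega')t\big)~.
\ee
In Appendix~\ref{app:largeN} we show that, for a heavy fundamental,
\be \label{uniform}
\lim_{N\to\infty}\;\sup_{0<t\le\pi N/\lambda}\left|\frac{C(t)}{4\sin^2(\lambda t/2N)}-\Gamma(t)\right|=0~.
\ee
By evenness and periodicity, this determines $C(t)$ at all times.

Since $\gamma(0)=0$ and $\gamma(\pm\infty)=1$, the late time limit of $\Gamma$ is the probability that $\omega\ne\omega'$. By (\ref{rho}), this is $1-(1-y)^2$. Thus, once $\lambda t$ is large,
\be \label{profile}
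C(t)\approx4y(2-y)\,\sin^2\frac{\lambda t}{2N}~.
\ee
The commutator grows as $t^2/N^2$, reaches $4y(2-y)$ at $t=\pi N/\lambda$, and then returns to zero.

The same behavior persists at finite $M$. Fix any positive $\lambda$, $m$, $M$ and $T$. In Appendix~\ref{app:largeN} we show that there are constants $c,t_0>0$, independent of $N$, such that for all sufficiently large $N$,
\be \label{twosided}
c\,\sin^2\frac{\lambda t}{2N}\;\le\;C(t)\;\le\;\frac{32}{(1-b)^2}\,\sin^2\frac{\lambda t}{2N}~,\qquad t_0\le t\le\frac{\pi N}{\lambda}~.
\ee
The scrambling time is therefore bounded above and below by constants times $N/\lambda$.

\section{Discussion} \label{sec:Dis}

The slow scrambling of the IOP model has a simple origin. By (\ref{sol}), a fundamental precesses in the conserved total charge. Adding a second fundamental changes the precession frequency by $h=\lambda/N$ times a permutation, an operator whose norm depends on neither $N$ nor the state. The resulting dephasing accumulates linearly in time. This is why neither a finite density of fundamentals nor a large number of flavors produces chaos.

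The adjoints are no different. The Hamiltonian (\ref{HIOP}) is symmetric under exchanging $A_{pj}$ with $a_{j\alpha}$, the index $p$ playing the role of flavor. The bounds (\ref{upper}, \ref{mixed}) thus also hold for commutators of two adjoints, with $N_f\to N$ and $b\to y$.

Several questions remain. At finite $M$ we have the exact sum (\ref{Cexact}) and the bounds (\ref{twosided}), but we have not evaluated the analog of $\Gamma(t)$. With several flavors, and in the IP model, we have only upper bounds on the commutator. The IP model at finite $M$ is not covered by Sec.~\ref{sec:IP}. Finally, one can couple the fundamental to the left and right charges of the adjoint with unequal strengths \cite{IOP}. The Hamiltonian is then generically not a sum of commuting Casimirs, and (\ref{sol}) no longer applies. With many flavors, this would be a natural model in which to look for chaos.

\appendix

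\section{Spectral weights} \label{app:weights}

In this appendix we derive (\ref{Lam}, \ref{Lamt}), by induction on $n$.

Let $\hat J$ be the matrix with entries $J_{ij}$, and regard $a$ as a column vector. The relation $[J_{ij},a_p]=\delta_{jp}a_i$ becomes,
\be \label{exch2}
a_2\,\hat J_1=(\hat J_1-P)\,a_2~.
\ee
Up to an additive integer, $-\hat J$ is the matrix $Y$ for the conjugate generators. Hence (\ref{Hecke}) holds with $x_1=P-\hat J_1$ and $x_2=-\hat J_2$.

On $\mathbb{C}^N$ times the sector $\sigma$, the Casimir calculation leading to (\ref{Yeig}) gives $\hat J=r_k$ on the summand with highest weight $R'-e_k$. Let $\Pi_k$ project onto this summand. Its trace is $D_\sigma p_k$, where $p_k=\Delta(r-e_k)/\Delta(r)$. If $p_k=0$, then $r_k=r_{k+1}+1=\ell_{k+1}+1$. In that case there is no sector $\sigma+k$, and the product in (\ref{Lam}) has no pole at $r_k$, as required. We may therefore assume $p_k\ne0$.

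The column $a_1$ commutes with the group action, so $\Pi_ka_1$ is precisely the part of $a_1$ that maps $\sigma+k$ to $\sigma$. Using $a_i\ad_j=\delta_{ij}+\ad_ja_i$,
\be \label{trace}
D_\sigma u_k=\Tr\big[\Pi_k\,a_1(a_1)^\dagger\big]=D_\sigma p_k+\sum_\chi\langle a_2\chi|P|a_2\chi\rangle~,
\ee
where $\chi$ runs over an orthonormal basis for the range of $\Pi_k$.

The component of $a_2\chi$ in the sector $\sigma-l$ has squared norm $v_l$. By (\ref{exch2}) it has $x_1=-r_k$, and it also has $x_2=-r_l-1$. The operator $P$ does not mix sectors, and by (\ref{Hecke}) its expectation value in an eigenvector of $d$ is $1/d$. So (\ref{trace}) becomes,
\be \label{uv}
u_k=p_k\Big(1+\sum_l\frac{v_l}{r_l+1-r_k}\Big)=p_k\,\tilde\Lambda_\sigma(r_k)~.
\ee
Inserting the product (\ref{Lamt}) gives
\be \label{uk}
u_k=-\frac{\prod_q(r_k-\ell_q-1)}{\prod_{q\ne k}(r_k-r_q)}~,
\ee
which is equivalent to (\ref{Lam}). Thus (\ref{Lamt}) implies (\ref{Lam}) in the same sector.

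To complete the induction, note that (\ref{Lamt}) is trivial at $n=0$. For $n>0$, cyclicity of the trace gives $D_\sigma v_l(\sigma)=D_{\sigma-l}\,u_l(\sigma-l)$. Using (\ref{uk}) at level $n-1$,
\be \label{vk}
v_l=-\frac{\prod_q(r_l-\ell_q)}{\prod_{q\ne l}(r_l-r_q)}~.
\ee
This also holds when $r_l=\ell_l$, since there is then no sector $\sigma-l$ and both sides vanish. Eq.~(\ref{vk}) is equivalent to (\ref{Lamt}).

\section{Other commutators} \label{app:other}

Here $N_f$ is arbitrary. The equation of motion for the annihilation operator is solved by,
\be
a(t)=e^{-it(M+h\hat J+h\hat f)}\,a(0)~,\qquad \hat f_{\alpha\beta}=f_{\beta\alpha}~.
\ee
We have (\ref{exch2}), as well as $a_2\hat f_1=(\hat f_1+P_f)a_2$. Both $-\hat J$ and $\hat f$ are of the form $Y$, up to integers, so (\ref{diff}) applies to each. This gives (\ref{opineq}) for $[a_L(t),a_I(0)]$, with $n(n-1)$ in place of $(n+\cN)(n+\cN+1)$. The bound on $C_{--}$ follows.

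For the mixed commutator, expanding the square and using the conservation of $n$ gives,
\be \label{Cmp}
\cN^2C_{-+}(t)=\cN-2\,\text{Re}\sum_{I,L}\big\langle a_I(0)\,[\ad_L(t),\ad_I(0)]\,a_L(t)\big\rangle~.
\ee
We need the norm of the $\cN\times\cN$ matrix of operators in the middle. After a time translation, it is $-B(-t)$, where $B_{IL}(t)=[\ad_I(t),\ad_L(0)]$. Applying Duhamel's formula to (\ref{sol}),
\be
B(t)=i\,e^{iMt}\int_0^\tau ds\;e^{i(\tau-s)(Y+\Phi)}\,Z(s)~,\qquad Z_{j\alpha,p\gamma}(s)=\ad_{p\alpha}\,\xi_{j\gamma}-\ad_{j\gamma}\,\xi_{p\alpha}~.
\ee
Here $\xi=e^{is(Y+\Phi)}\ad$ is, up to a phase, the creation operator at time $s/h$.

Each term of $Z$ is the product of an $N\times N_f$ and an $N_f\times N$ matrix of creation operators. Consider the matrix with entries $\ad_{p\alpha}$, mapping the index $p$ to the index $\alpha$. Its squared modulus has entries $N_f\delta_{pp'}+\ad_{p'\alpha}a_{p\alpha}$. On states with $n$ fundamentals the second term is a sum of $n$ transpositions, so the squared norm is at most $n+N_f$. For the transposed matrix it is at most $n+N$. The same bounds hold for $\xi$, by time translation.

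Hence $\|B(t)\|\le2|\tau|(n+\cN)$ on states with $n-1$ fundamentals. In (\ref{Cmp}), this matrix stands between vectors of squared norms $n+\cN$ and $n$. The sum is therefore at most $2|\tau|\cN^2F(0)$ in absolute value. Together with (\ref{nbound}), this gives (\ref{mixed}).

\section{Large $N$ estimates} \label{app:largeN}

\subsection*{Heavy fundamental}

We prove (\ref{uniform}). Let $\nu_N$ be the thermal distribution of $\Omega=hd$, with weights $W_{kl}/N^2$. By the argument below (\ref{sumrule}), it converges weakly to the distribution $\nu$ of $\omega-\omega'$ under $\rho(\omega)\rho(\omega')$. The only atom of $\nu$ is at the origin, and it has mass $(1-y)^2$. Fix $\epsilon>0$, and split the sum (\ref{Cexact}) into two regions.

First consider $|\Omega|\le\epsilon$. The terms with $d=1$ do not contribute, and by (\ref{atom}) they carry a mass of at least $(1-y)^2$. The remaining mass is therefore at most $\nu(0<|\Omega|\le\epsilon)+o(1)$. Since $0\le\gamma_d,\gamma\le4$, this region contributes at most $4\nu(0<|\Omega|\le\epsilon)+o(1)$ both to $C/4\sin^2(\tau/2)$ and to $\Gamma$, uniformly in $t$.

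Now consider $|\Omega|>\epsilon$. Let $\eta_0=2\sin(\tau d/2)/\tau d$, so that $\gamma(\tau d)=1-2\eta_0\cos(\tau d/2)+\eta_0^2$. For $0<\tau\le\pi$,
\be
|\eta-\eta_0|\le\frac1{|d|}~,\qquad |\eta|\Big(1-\cos\frac\tau2\Big)\le\frac1{|d|}~,\qquad \eta^2(1-\cos\tau)\le\frac2{d^2}~.
\ee
Thus $|\gamma_d(\tau)-\gamma(\tau d)|\le8/|d|\le8h/\epsilon$, and we may replace $\gamma_d(\tau)$ by $\gamma(\Omega t)$.

The integral of $\gamma(\Omega t)$ against $\nu_N$ over this region converges to its integral against $\nu$. The convergence is uniform on bounded intervals of $t$, because $\gamma$ is bounded and Lipschitz. It is also uniform at large $t$, because there $\gamma(\Omega t)=1+O(1/\epsilon t)$. Taking $N\to\infty$ and then $\epsilon\to0$ gives (\ref{uniform}).

\subsection*{Arbitrary fundamental mass}

We prove the lower bound in (\ref{twosided}). For $\delta>0$ and $\delta N\ge2$, define
\be
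S_u(\delta)=\frac1{N^2}\sum_{|r_k-r_l|\ge\delta N}u_ku_l~,
\ee
and define $S_v(\delta)$ in the same way. Let $t_0=5\pi/\delta\lambda$. For $t_0\le t\le\pi N/\lambda$ and $|d|\ge\delta N$, we have $|\eta|\le\pi/|\tau d|\le1/5$, and so $\gamma_d\ge1/2$. Also, $W_{kl}\ge u_ku_l/2$ by (\ref{shift}). All terms in (\ref{Cexact}) are nonnegative, so
\be \label{CS}
C(t)\ge\langle S_u(\delta)\rangle\,\sin^2(\tau/2)~.
\ee
For $|r_k-r_l|\ge2$ and $\sigma'=\sigma+k+l$, eqs.~(\ref{uk}) and (\ref{vk}) give
\be
D_{\sigma'}\,v_k(\sigma')v_l(\sigma')=D_\sigma\,u_k(\sigma)u_l(\sigma)~.
\ee
Moreover $E_{\sigma'}>E_\sigma$, since $r_k+n\ge\ell_k\ge0$ in every sector. Hence $\langle S_v\rangle\le\langle S_u\rangle$. It is therefore enough to find a $\delta$ for which $\langle S_u+S_v\rangle$ stays bounded away from zero at large $N$.

We use one result from the literature. In the Meixner ensemble, the empirical measure $N^{-1}\sum_k\delta(x-\ell_k/N)$ satisfies a large deviation principle of speed $N^2$, with a unique minimizer $\mu$. This is the case $\beta=2$, with a linear potential on the half line, of \cite{DZ}; see also \cite{Joh}. In particular, the probability of lying outside a given weak neighborhood of $\mu$ is at most $e^{-c'N^2}$ at large $N$, for some $c'>0$.

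At finite $M$, summing over $r$ multiplies the Meixner weight of $\ell$ by a factor between $1$ and $(1-b)^{-N}$. The lower bound comes from the term $n=0$, and the upper bound from dropping the nonnegative interaction. A factor $e^{O(N)}$ cannot compete with $e^{-c'N^2}$, so the empirical measure still converges to $\mu$ in probability.

Suppose now that no suitable $\delta$ exists. Then there are sequences $N\to\infty$ and $\delta_N\to0$ along which $\langle S_u(\delta_N)+S_v(\delta_N)\rangle\to0$. By Markov's inequality and (\ref{nbound}), we can choose one sector for each $N$ such that $S_u+S_v\to0$, the ratio $n/N$ stays bounded, and the empirical measure of $\ell/N$ tends to $\mu$.

Consider the measures $N^{-1}\sum_ku_k\,\delta(x-r_k/N)$ and $N^{-1}\sum_kv_k\,\delta(x-(r_k+1)/N)$. Their masses are $1+n/N$ and $n/N$, so along a subsequence they converge against continuous functions that vanish at infinity. Since $S_u+S_v\to0$, each limit is supported on at most one point. For nonreal $z$, both $\Lambda_\sigma(Nz)$ and $\tilde\Lambda_\sigma(Nz)$ then tend to rational functions of $z$, equal to one at infinity.

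On the other hand, $r$ interlaces $\ell$, so the empirical measure of $r/N$ also tends to $\mu$. By (\ref{Lam}, \ref{Lamt}),
\be \label{ratio}
\frac{\Lambda_\sigma(Nz)}{\tilde\Lambda_\sigma(Nz)}=\prod_q\Big(1-\frac1{Nz-r_q}\Big)\;\longrightarrow\;\exp\Big(-\int\frac{d\mu(x)}{z-x}\Big)=1-\int d\omega\,\frac{\rho(\omega)}{z-\omega/\lambda}~.
\ee
The last equality follows by evaluating the same product for a heavy fundamental, where it equals $\Lambda_\sigma(Nz)$ and (\ref{rho}) applies. For $y>0$, the right side of (\ref{ratio}) has a branch cut, and so is not rational. This contradiction shows that a suitable $\delta$ exists, and (\ref{CS}) then gives (\ref{twosided}).

\begin{thebibliography}{99}

\bibitem{LO} A.~I.~Larkin and Y.~N.~Ovchinnikov, \emph{Quasiclassical method in the theory of superconductivity}, Sov.\ Phys.\ JETP {\bf 28} (1969) 1200.

\bibitem{SS} S.~H.~Shenker and D.~Stanford, \emph{Black holes and the butterfly effect}, arXiv:1306.0622.

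\bibitem{MSS} J.~Maldacena, S.~H.~Shenker and D.~Stanford, \emph{A bound on chaos}, arXiv:1503.01409.

\bibitem{IP} N.~Iizuka and J.~Polchinski, \emph{A matrix model for black hole thermalization}, arXiv:0801.3657.

\bibitem{IOP} N.~Iizuka, T.~Okuda and J.~Polchinski, \emph{Matrix models for the black hole information paradox}, arXiv:0808.0530.

\bibitem{MPRS} B.~Michel, J.~Polchinski, V.~Rosenhaus and S.~J.~Suh, \emph{Four-point function in the IOP matrix model}, arXiv:1602.06422.

\bibitem{IN} N.~Iizuka and M.~Nishida, \emph{Out-of-time-ordered correlators in the IP matrix model}, arXiv:2311.18137.

\bibitem{GS} E.~Gesteau and L.~Santilli, \emph{Explicit large $N$ von Neumann algebras from matrix models}, arXiv:2402.10262.

\bibitem{PP} A.~M.~Perelomov and V.~S.~Popov, \emph{Casimir operators for semisimple Lie groups}, Math.\ USSR Izv.\ {\bf 2} (1968) 1313.

\bibitem{AS} T.~Arakawa and T.~Suzuki, \emph{Duality between $\mathfrak{sl}_n(\mathbb{C})$ and the degenerate affine Hecke algebra}, J.\ Algebra {\bf 209} (1998) 288.

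\bibitem{Gould} M.~D.~Gould, \emph{The characteristic identities and reduced matrix elements of the unitary and orthogonal groups}, J.\ Austral.\ Math.\ Soc.\ B {\bf 20} (1978) 401.

\bibitem{Joh} K.~Johansson, \emph{Shape fluctuations and random matrices}, Commun.\ Math.\ Phys.\ {\bf 209} (2000) 437.

\bibitem{DZ} E.~Dimitrov and H.~Zhang, \emph{A global large deviation principle for discrete $\beta$-ensembles}, Electron.\ J.\ Probab.\ {\bf 28} (2023) 105, arXiv:2203.03026.

\end{thebibliography}

\end{document}
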